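# Sharp estimates for the spectral norm of symmetric Boolean functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ada, Fawzi and Hatami determined the *logarithm* of the spectral norm of a symmetric Boolean function up to a constant factor. We determine the *norm itself* up to a constant factor whenever it is at most $(2-\gamma)^{n/2}$, for any fixed $\gamma>0$. The largest possible value is $2^{n/2}$, so this also gives the logarithm up to a factor $1+o(1)$ for all symmetric functions of unbounded norm. We also extend the Ada–Fawzi–Hatami theorem to the $\varepsilon$-approximate spectral norm for every $\varepsilon\in[0,1/3]$, closing the logarithmic gaps left by Ada, Fawzi and Kulkarni.

## 1. Introduction

For $f:\{0,1\}^n\to\mathbb C$, write $\|f\|=\sum_S|\hat f(S)|$. For real $f$, let $\|f\|_\varepsilon$ be the least spectral norm of a real function within $\varepsilon$ of $f$ at every point. Let $\mathrm{mon}_\varepsilon(f)$ be the least number of nonzero Fourier coefficients of such a function.

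Boolean functions take values $\pm1$. For symmetric $f$, we write $f(w)$ for its value at Hamming weight $w$. Logarithms are base 2. The symbols $\lesssim,\gtrsim,\asymp$ hide positive constants, and subscripts indicate what these depend on.

A *pattern* is a periodic sequence $p:\mathbb Z\to\{\pm1\}$, also regarded as the function $p(|x|)$. The four 2-periodic patterns are $\pm1$ and $\pm$parity. Let $r=r(f)\le n/2$ be the least nonnegative integer such that $f$ agrees with one of these four on $[r,n-r]$.

### Previous results

Ada, Fawzi and Hatami [1] proved that, for $r\ge2$,
$$\log\|f\|\asymp r\log(n/r).$$
Ada, Fawzi and Kulkarni [2] proved that, for constant error $\varepsilon$,
$$\Omega(r)-\tfrac12\log n\le\log\|f\|_\varepsilon\le O(r\log(n/r)),\qquad \Omega(r)\le\log\mathrm{mon}_\varepsilon(f)\le O(r\log(n/r)).$$
To my knowledge these are the best previous characterizations covering all symmetric functions. More is known in special cases:

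- Hypercontractivity determines $\|f\|$ within a factor $2^{O(r)}$; see [5, 6] for estimates of this kind. This gives the leading constant of $\log\|f\|$ when $r=o(n)$, and a constant-factor estimate when $r$ is bounded.
- For a single Hamming sphere, the problem concerns one Krawtchouk polynomial, whose asymptotics are well studied [7, 10].
- For the Hamming ball of radius one, Cheung, Hatami, Zhao and Zilberstein [4], following Méla [8], proved the bound $O(\log(1/\varepsilon))$ on the approximate norm. This is optimal among bounds independent of $n$.

The difficulty in the general case is cancellation between different Hamming weights. We show that it can change the norm by polynomial and even exponential factors, and we determine when it does.

### New results

Expand a pattern of period $q$ as $p(w)=\sum_{\omega^q=1}c_\omega\omega^w$, and put
$$\sigma(p)=\max\{|\operatorname{Im}\omega|:c_\omega\ne0\}.$$

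The *depth* of a nonzero symmetric function $g$ is $k=\max\{\min(w,n-w):g(w)\neq0\}$. When $k<n/2$, define
$$P_0(z)=\sum_{j=0}^k g(k-j)z^j,\qquad P_1(z)=\sum_{j=0}^k g(n-k+j)z^j,\qquad s=\sqrt{\frac{k}{n-k}},$$
$$M_g(R)=\max_{b\in\{0,1\}}\ \max_{|z-is|\le R}|P_b(z)|,\qquad B(n,k)=\frac{\binom nk^{1/2}}{(k+1)^{1/4}},$$
$$\Phi(g)=B(n,k)\,M_g(n^{-1/2}).$$
Set $\Phi(0)=0$.

**Theorem 1 (main theorem).** Let $f$ be a symmetric Boolean function on $n$ variables.

(a) For every $\gamma\in(0,1)$ there are $Q,n_0$ and $\delta>0$ with the following property. If $n\ge n_0$ and $\|f\|\le(2-\gamma)^{n/2}$, then $f$ agrees with a pattern of period at most $Q$ at all weights $w$ with $|w-n/2|\le\delta n$.

(b) For any $Q$ and $\delta>0$, if $f$ agrees at these weights with a pattern $p$ of period at most $Q$, then
$$\|f\|\asymp_{Q,\delta}(1+\sigma(p))^{n/2}+\Phi\!\left(\frac{f-p}{2}\right).$$

Below a sharp threshold, the formula depends only on $n$ and $r$. Put $\alpha_*=(3-\sqrt5)/2=0.3819\ldots$.

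**Theorem 2.** Fix $\delta>0$. Let $f$ be symmetric and Boolean, with $k=r(f)-1\ge0$.

(a) If $k\le(\alpha_*-\delta)n$, then
$$\|f\|\asymp_\delta B(n,k)=r^{-1/4}\binom n{r-1}^{1/2}.$$

(b) If $k\le(\frac12-\delta)n$, then $n^{-O_\delta(1)}B(n,k)\lesssim_\delta\|f\|\lesssim_\delta B(n,k)$.

(c) The threshold $\alpha_*$ is optimal. For large $n$ and every integer $k\in[\alpha_*n,(\frac12-\delta)n]$, some $f$ with $r(f)=k+1$ has $\|f\|\lesssim_\delta B(n,k)/\sqrt n$.

Next, let $d(f,p)$ be the number of points of the cube where $f\ne p$, and let $q(p)$ be the least period of $p$. Minimizing over all patterns, define
$$\Psi(f)=\min_p\Big(\sqrt{q(p)}\,(1+\sigma(p))^{n/2}+2\sqrt{d(f,p)}\Big).$$
Put $\lambda=\frac12\log(1+2^{-1/2})=0.3857\ldots$.

**Theorem 3.** Let $f$ be symmetric and Boolean with $r\ge2$, and let $n\to\infty$.

(a) Uniformly in $f$, we have $\log\|f\|=(1-o(1))\log\Psi(f)$.

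(b) Uniformly in $f$,
$$(\lambda-o(1))\log\binom n{r-1}\le\log\|f\|\le\left(\tfrac12+o(1)\right)\log\binom n{r-1}.$$
The constant $\lambda$ is attained by $f(w)=(-1)^{\lfloor w/4\rfloor}$.

(c) The constant $\frac12$ is attained along every sequence with $n-2r\to\infty$.

**Theorem 4.** Let $f$ be symmetric and Boolean with $k=r-1\ge1$. Let $\varepsilon\in[0,1/3]$, and put
$$\ell=\ln(1/\varepsilon)\in(1,\infty],\qquad \Lambda=\min\{\sqrt{n/k},\,1+\ell/k\}.$$
There are absolute constants $c,C>0$ such that $(c\Lambda)^k\le\|f\|_\varepsilon\le(C\Lambda)^k$. Moreover,
$$\log(2\|f\|_\varepsilon)\asymp r\log\left(2+\frac{\min(n,\ell)}r\right).$$

The case $\varepsilon=0$ recovers the theorem of [1]. The case $\varepsilon=1/3$ gives $\log(2\|f\|_{1/3})\asymp r$, with no dependence on $n$.

**Corollary 5.** If $f$ is symmetric and Boolean, $n\ge3$ and $r\ge1$, then $\log\mathrm{mon}_{1/3}(f)\asymp r+\log n$.

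Some constants in Theorems 1 and 2 come from compactness and are not explicit. When $\|f\|=2^{n/2-o(n)}$, in general we obtain only the asymptotics of the logarithm.

## 2. Preliminaries

The spectral norm is unchanged by multiplication by $\pm1$ or $\pm$parity. It is also unchanged by *reflection*, that is, complementing all input bits. It does not increase under restriction. In particular, for symmetric $f$ and $0\le a\le n-m$, the *shift* $w\mapsto f(w+a)$ on $m$ variables has norm at most $\|f\|$.

The triangle inequality, Cauchy–Schwarz and Parseval give
$$\max_x|g(x)|\le\|g\|\le\Big(\sum_x|g(x)|^2\Big)^{1/2}.\tag{1}$$

Since $z^{x_j}=\frac{1+z}2+\frac{1-z}2(-1)^{x_j}$, we have
$$\|z^{|x|}\|=\left(\frac{|1+z|+|1-z|}2\right)^n=\left(\frac{1+|z|^2+|1-z^2|}2\right)^{n/2}.\tag{2}$$
This equals $1$ for $z\in[-1,1]$, and $(1+|\operatorname{Im}z|)^{n/2}$ for $|z|=1$.

For any $g$, put $G(y)=\sum_xg(x)y^{|x|}$. Then $G(y)=\sum_S\hat g(S)(1-y)^{|S|}(1+y)^{n-|S|}$, so
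$$|G(y)|\le\|g\|\,(1+|y|^2+2|\operatorname{Re}y|)^{n/2}.\tag{3}$$

For $1\le k<n/2$, put $\alpha=k/n$, $t=s^2=\alpha/(1-\alpha)$ and
$$E=s^{-k}(1+t)^{n/2}=\alpha^{-k/2}(1-\alpha)^{-(n-k)/2}.$$
Stirling's formula gives $\binom nk\asymp E^2/\sqrt k$. Hence
$$B(n,k)\asymp E/\sqrt k\asymp\binom nk\Big/E.\tag{4}$$

## 3. Functions vanishing near the middle

**Proposition 6.** If $g\neq 0$ is symmetric, takes values in $\{0,\pm1\}$, and has depth $k\le(\frac12-\delta)n$, then $\|g\|\asymp_\delta\Phi(g)$.

Throughout this section, constants may depend on $\delta$. We may assume that $n$ is large, since for bounded $n$ there are finitely many $g$ and both sides are positive.

Put $\eta=\delta/3$, $M=M_g$ and $N=M(n^{-1/2})$. Note that $s\le1-3\eta$, and that $|P_b(0)|=1$ for at least one $b$.

### 3.1. A doubling estimate

**Lemma 7.** There is $L=L(\delta)$ such that
$$M(R)\le(R/R')^LM(R')\qquad(0<R'\le R\le\eta),\tag{5}$$
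$$|P_b(z)|\lesssim N(1+\sqrt n\,|z-is|)^L\qquad(|z|\le1-\eta),\tag{6}$$
$$(k+1)^{-L/2}\lesssim N\lesssim1.\tag{7}$$
If $k\le n/4$, then $N\ge1/2$.

*Proof.* On $|z|\le1-\eta$ we have $|P_b|\le1/\eta$. Thus $N\le M(2\eta)\le1/\eta$.

We claim that $M(\eta)\ge c$ for some $c=c(\delta)>0$. Otherwise there are polynomials with coefficients bounded by $1$ and constant term $\pm1$ that tend uniformly to zero on discs of radius $\eta$ inside $\{|z|\le1-2\eta\}$. Pass to a subsequence along which the centres converge. By Montel's theorem, a further subsequence converges locally uniformly in the unit disc. The limit vanishes on an open set but not at $0$, a contradiction.

By Hadamard's three-circles theorem, $\log M(R)$ is convex in $\log R$. Its slope between $R=\eta$ and $R=2\eta$ is at most $L:=\log(1/(c\eta))$. All earlier slopes are therefore at most $L$, which is (5).

Taking $R'=n^{-1/2}$ gives (6) for $|z-is|\le\eta$. It also gives $N(\eta\sqrt n)^L\ge c$. Together with $|P_b|\le1/\eta$, this proves (6) for $|z-is|>\eta$, and (7) for $k>n/4$.

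If $k\le n/4$, then $s^2\le1/3$. For $b$ with $|P_b(0)|=1$,
$$N\ge|\operatorname{Re}P_b(is)|\ge1-s^2-s^4-\cdots\ge1/2.\qquad\square$$

### 3.2. Proof of Proposition 6

If $k=0$, then $1\le\|g\|\le2$ and $\Phi(g)=1$. Assume $k\ge1$. Write $g=g_0+g_1$, where $g_0$ is supported on weights at most $k$ and $g_1$ on weights at least $n-k$. For every $\rho>0$ and $0\le w\le n$,
$$g_0(w)=\frac1{2\pi}\int_{-\pi}^{\pi}z^{w-k}P_0(z)\,d\theta,\qquad z=\rho e^{i\theta}.\tag{8}$$

**Upper bound.** Take $\rho=s$. Then
$$|1-z^2|=\sqrt{(1+t)^2-4t\cos^2\theta}\le(1+t)\big(1-2\alpha(1-\alpha)\cos^2\theta\big).$$
By (2), $\|z^{|x|-k}\|\le E\exp(-\frac k4\cos^2\theta)$.

Apply the triangle inequality in (8). Since $P_0$ has real coefficients, it suffices to integrate over $\theta=\pi/2+\phi$ with $|\phi|\le\pi/2$. There $\cos^2\theta\ge4\phi^2/\pi^2$ and $\sqrt n\,|z-is|\le\sqrt{2k}\,|\phi|$. By (6) and (4),
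$$\|g_0\|\lesssim EN\int_{\mathbb R}(1+\sqrt{k}\,|\phi|)^Le^{-k\phi^2/\pi^2}\,d\phi\lesssim\frac{EN}{\sqrt k}\asymp\Phi(g).$$
Reflection gives the same bound for $g_1$.

**Lower bound for $k\le n/4$.** By reflection, assume $|g(k)|=1$. Put $T_w=\binom nws^w$. For $1\le w\le k$,
$$\frac{T_{w-1}}{T_w}=\frac{w}{(n-w+1)s}\le s\le3^{-1/2}.$$
The weights $w\le k$ therefore contribute at least $T_k(1-t-t^2-\cdots)\ge T_k/2$ in absolute value to $\operatorname{Re}(i^{-k}G(is))$.

For $w\le k$ we also have $T_{n-w}\le3^{-n/4}T_w$. So the other weights contribute at most $T_k/4$ for large $n$. By (3), (4) and (7),
$$\|g\|\ge\frac{T_k}{4(1+t)^{n/2}}=\frac{\binom nk}{4E}\gtrsim\Phi(g).$$

**Lower bound for $k>n/4$.** Suppose that $\|g\|/\Phi(g)\to0$ along a sequence with $n\to\infty$. Reflecting and passing to a subsequence, we may assume that $N$ is attained by $P_0$ and that $\alpha\to\alpha_\infty\in[\frac14,\frac12)$. Define
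$$F_n(\zeta)=P_0\big(ise^{\zeta/\sqrt n}\big)/N.$$
If $\operatorname{Re}\zeta\le\eta\sqrt n$, then $z=ise^{\zeta/\sqrt n}$ satisfies $|z|\le1-\eta$ and $|z-is|\le|\zeta|/\sqrt n$. On this half-plane, (6) gives
$$|F_n(\zeta)|\lesssim(1+|\zeta|)^L.\tag{9}$$

By the theorems of Montel and Liouville, a subsequence converges locally uniformly to a polynomial $F$. Since $s\ge3^{-1/2}$, the point attaining $N$ corresponds to some $\zeta_n=O(1)$ with $|F_n(\zeta_n)|=1$. Hence $F\ne0$.

The function
$$I(u)=\int_{\mathbb R}e^{-\alpha_\infty(1-\alpha_\infty)v^2/2}F(u+iv)\,dv$$
is a polynomial whose leading coefficient is a positive multiple of that of $F$. Fix a real $u$ with $I(u)\neq0$, and put
$$y=-ise^{-u/\sqrt n},\qquad W=(1+t)^ns^{-k}e^{-ku/\sqrt n}.$$

Let $G_b(y)=\sum_xg_b(x)y^{|x|}$. Multiply (8) by $\binom nwy^w$, sum over $w$, and use the circle $z=ise^{(u+iv)/\sqrt n}$. Since $yz=te^{iv/\sqrt n}$, we obtain
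$$|G_0(y)|=\frac{WN}{2\pi\sqrt n}\left|\int_{-\pi\sqrt n}^{\pi\sqrt n}\varphi_n(v)F_n(u+iv)\,dv\right|,$$
where
$$\varphi_n(v)=\big(1-\alpha+\alpha e^{iv/\sqrt n}\big)^ne^{-ikv/\sqrt n}.$$

Taylor expansion gives $\varphi_n(v)\to e^{-\alpha_\infty(1-\alpha_\infty)v^2/2}$. On the interval of integration,
$$|\varphi_n(v)|=\Big(1-4\alpha(1-\alpha)\sin^2\tfrac v{2\sqrt n}\Big)^{n/2}\le e^{-v^2/30}.$$
By (9) and dominated convergence, the integral tends to $I(u)$. Thus $|G_0(y)|\gtrsim WN/\sqrt n$ along the subsequence.

For the other part, $\sum_{w\le k}\binom nw\le(1+t)^nt^{-k}$. So for large $n$,
$$|G_1(y)|\le|y|^{n-k}(1+t)^nt^{-k}=W|y|^{n-2k}\le W(1-\eta)^{2\delta n}.$$
By (7), this is $o(WN/\sqrt n)$.

Finally, $y$ is purely imaginary, and
$$(1+|y|^2)^{n/2}=(1+t)^{n/2}\big(1-\alpha+\alpha e^{-2u/\sqrt n}\big)^{n/2}=(1+t)^{n/2}e^{-ku/\sqrt n+O_u(1)}.$$
Inequality (3) now gives $\|g\|\gtrsim EN/\sqrt n\asymp\Phi(g)$ along the subsequence, a contradiction. $\square$

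### 3.3. Proof of Theorem 2

Multiplying by a 2-periodic pattern, we may write $f=1-2g$, where $g$ is $\{0,1\}$-valued of depth $k$. Since $\|g\|\ge1$, we have $\|g\|\le\|f\|\le3\|g\|$. Hence $\|f\|\asymp B(n,k)N$, and (b) follows from (7).

For (a), choose $b$ with $P_b(0)=1$. Its coefficients lie in $\{0,1\}$, so with $t=s^2$,
$$N\ge\operatorname{Re}P_b(is)\ge1-t-t^3-t^5-\cdots=\frac{1-t-t^2}{1-t^2}.$$
The numerator is decreasing and vanishes at $t=(\sqrt5-1)/2$, which corresponds to $k/n=\alpha_*$. Thus $N\gtrsim_\delta1$. The golden ratio arises in the same way for zeros of $0/1$ polynomials in Odlyzko and Poonen [9].

For (c), we have $t\ge(\sqrt5-1)/2$. The interval $J=[-\frac t{1-t^2},\frac1{1-t^2}]$ then satisfies
$$J=(-tJ)\cup(1-tJ),\qquad 0\in1-tJ.$$
Iterating gives bits $a_0=1,a_1,a_2,\ldots$ with $\sum_ja_j(-t)^j=0$.

Set $g(k-2j)=a_j$ for $0\le2j\le k$, and $g=0$ elsewhere. Then $P_1=0$, the value $P_0(is)$ is exponentially small, and $|P_0'|\le\eta^{-2}$ on $|z|\le1-\eta$. Therefore $N\lesssim n^{-1/2}$. For large $n$, the function $f=1-2g$ has $r(f)=k+1$ and satisfies the claimed bound. $\square$

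## 4. Proof of Theorem 1

### 4.1. Small norm forces periodicity

The argument adapts the idea behind Szegő's theorem on power series with finitely many distinct coefficients [11]. Write $\langle\cdot\rangle$ for the mean over $\theta\in\mathbb R/2\pi\mathbb Z$.

Let $h$ be symmetric on $2m$ variables, with $|h|\le2$. Define
$$H(\theta)=\sum_{|j|\le m}b_j\,h(m+j)e^{-ij\theta},\qquad b_j=\binom{2m}{m+j}\Big/\binom{2m}m\le1.$$
By (3) and $\binom{2m}m\ge4^m/(2\sqrt m)$,
$$|H(\theta)|\le2\sqrt m\,\|h\|\left(\frac{1+|\cos\theta|}2\right)^m.\tag{10}$$
For smooth periodic $U$, Cauchy–Schwarz gives
$$|\langle HU\rangle|\le2\sum_j|\hat U(j)|\le4\big(\|U\|_{L^2}+\|U'\|_{L^2}\big).\tag{11}$$

**Lemma 8.** For every $\beta\in(0,1)$ there are $D\ge1$ and $c>0$ with the following property. Let $m\ge D$, and let $h:\{0,1\}^{2m}\to[-1,1]$ be symmetric with $|h(m)|=1$. Suppose that $h$ vanishes at the $D$ weights immediately above $m$, or at the $D$ weights immediately below $m$. Then
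$$\|h\|\ge c\,m^{-1/2}\left(\frac2{1+\beta}\right)^m.$$

*Proof.* By reflection, assume $h(m+1)=\cdots=h(m+D)=0$, with $D$ chosen below.

Choose a smooth periodic $\kappa$ with values in $[0,1]$, supported in $\{|\cos\theta|\le\beta\}$ and equal to $1$ near $\pi/2$. The support of $1-\kappa$ lies in a proper closed arc $K$ of the unit circle. By Runge's theorem, there is a polynomial $V$ with $|V(z)-1/z|\le1/2$ on $K$.

Put $R(z)=(1-zV(z))^\nu$. Then $R(0)=1$, and on $K$ we have $|R|\le2^{-\nu}$ and $|R'|=O_\beta(\nu2^{-\nu})$. Fix $\nu$ so large that the right side of (11) is at most $1/2$ for $U(\theta)=(1-\kappa(\theta))R(e^{i\theta})$. Let $D=\deg R$. These choices depend only on $\beta$.

The vanishing hypothesis gives $\langle HR\rangle=h(m)$. Hence $|\langle H\kappa R\rangle|\ge1/2$. By (10),
$$\frac12\le\max_{|z|=1}|R(z)|\cdot2\sqrt m\,\|h\|\left(\frac{1+\beta}2\right)^m.\qquad\square$$

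*Proof of Theorem 1(a).* Choose $\beta,\delta>0$ so small that $(2/(1+\beta))^{1-2\delta}>2-\gamma$, and take $D$ from Lemma 8. Put $m=\lfloor(\frac12-\delta)n\rfloor$ and $J=\{m,\ldots,n-m\}$.

For $a,b\in J$, consider the function
$$h(w)=\tfrac12\big(f(w+a-m)-f(w+b-m)\big)$$
on $2m$ variables. It is half the difference of two shifts, so $\|h\|\le\|f\|\le(2-\gamma)^{n/2}$. For large $n$, this is smaller than the bound in Lemma 8. Consequently $f(a)=f(b)$ whenever either of the following holds:

- $f(a+j)=f(b+j)$ for all $1\le j\le D$;
- $f(a-j)=f(b-j)$ for all $1\le j\le D$.

Among the first $2^D+1$ points of $J$, two points $a$ and $a+q$ begin identical blocks of $D$ consecutive values of $f$, where $1\le q\le2^D$. The two rules extend this agreement one step at a time in both directions. Thus $f(w)=f(w+q)$ whenever $w,w+q\in J$. Take $Q=2^D$. $\square$

### 4.2. The two terms cannot cancel

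*Proof of Theorem 1(b).* Constants may depend on $Q$ and $\delta$, and we may again assume that $n$ is large. Write $f=p+2g$, and let $q\le Q$ be the period of $p$.

By (2) and $\sum|c_\omega|^2=1$,
$$\|p\|\le\sqrt q\,(1+\sigma(p))^{n/2}.\tag{12}$$
Conversely, on $n-q$ variables we have $c_\omega\omega^w=\frac1q\sum_{a=0}^{q-1}\omega^{-a}p(w+a)$. This gives
$$|c_\omega|(1+|\operatorname{Im}\omega|)^{(n-q)/2}\le\|p\|.$$
There are finitely many patterns of period at most $Q$, so $\|p\|\asymp(1+\sigma(p))^{n/2}$. This settles the case $g=0$.

Otherwise $g$ has depth $k\le(\frac12-\delta)n$, and $\|g\|\asymp\Phi(g)$ by Proposition 6. The upper bound follows from the triangle inequality. For the lower bound it suffices to prove $\|f\|\gtrsim\Phi(g)$, because then also $\|p\|\le\|f\|+2\|g\|\lesssim\|f\|$.

On $n'=n-q$ variables, define
$$h(w)=\tfrac12\big(f(w+q)-f(w)\big)=g(w+q)-g(w).$$
This function takes values in $\{0,\pm1\}$ and satisfies $\|h\|\le\|f\|$. It vanishes for $k<w<n'-k$. Also $h(k)=-g(k)$ and $h(n'-k)=g(n-k)$. So its depth is $k\le(\frac12-\frac\delta2)n'$. Its two polynomials are the truncations to degree $k$ of
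$$(z^q-1)P_0(z)\qquad\text{and}\qquad(1-z^q)P_1(z).$$

Since $B(n',k)\asymp B(n,k)$, Proposition 6 reduces the claim to
$$M_h(n'^{-1/2})\gtrsim N:=M_g(n^{-1/2}).$$
If $k\le n'/4$, Lemma 7 shows that the left side is at least $1/2$, while $N\lesssim1$.

If $k>n'/4$, the centre of the disc defining $M_h$ is $is+O(1/n)$. That disc therefore contains $\{|z-is|\le\frac12n^{-1/2}\}$. On this smaller disc, $|z|\le1-\eta$. Hence $|1-z^q|\ge\eta$, and truncation changes values by at most $q(1-\eta)^k$. By (5) and (7),
$$M_h(n'^{-1/2})\ge\eta2^{-L}N-q(1-\eta)^k\gtrsim N.\qquad\square$$

## 5. Proof of Theorem 3

**Lemma 9.** A pattern with $\sigma(p)<2^{-1/2}$ is 2-periodic.

*Proof.* Every $\omega$ occurring in $p$ has $\operatorname{Re}\omega^2>0$. So for $a\in\{0,1\}$ we can write
$$p(2j+a)=\sum_{\theta\in\Theta}d_\theta e^{ij\theta},$$
where $\Theta\subset(-\pi/2,\pi/2)$ is finite and all $d_\theta\ne0$. Since $p$ is real, $\Theta=-\Theta$.

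Let $\theta_0=\max\Theta$, and square the expansion. All resulting frequencies lie in $(-\pi,\pi)$, and $2\theta_0$ has coefficient $d_{\theta_0}^2\ne0$. As $p^2=1$, we get $\theta_0=0$. Thus $p(2j+a)$ is constant in $j$. $\square$

**Upper bounds.** By (1) and (12), $\|f\|\le\Psi(f)$.

Put $Y=\binom n{r-1}$. Then $n\le Y\le2^n$ and $r\le1+\log Y$. A pattern defining $r$ has $\sigma=0$ and $d(f,p)\le2rY$. Hence $\Psi(f)\le Y^{1/2+o(1)}$.

**Lower bounds.** Fix $\gamma\in(0,1)$. If $\|f\|>(2-\gamma)^{n/2}$, then
$$\log\|f\|\ge\log(2-\gamma)\cdot\tfrac12\log Y.$$
Since $\Psi(f)\le Y^{1/2+o(1)}$, all three lower bounds hold in this case up to a factor $\log(2-\gamma)-o(1)$.

Otherwise Theorem 1 provides a pattern $p$ of period at most $Q$. Put
$$d=d(f,p),\qquad X=(1+\sigma(p))^{n/2}+\sqrt d.$$
If $g=(f-p)/2$ is nonzero and has depth $k$, then $2^k\le\binom nk\le d\le2(k+1)\binom nk$. By (7), $\Phi(g)\gtrsim_\gamma\sqrt d/(\log2d)^{O_\gamma(1)}$. Whether or not $g=0$, Theorem 1(b) gives
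$$\|f\|\gtrsim_\gamma X/(\log2X)^{O_\gamma(1)}.\tag{13}$$

There are two cases.

- If $p$ is 2-periodic, then $k\ge r-1$ by minimality of $r$. So $X\ge Y^{1/2}$.
- Otherwise Lemma 9 gives $X\ge2^{\lambda n}\ge Y^\lambda$.

In both cases $X\to\infty$, so (13) gives $\log\|f\|\ge(1-o(1))\log X$. Since $\Psi(f)\lesssim_\gamma X$, the lower bounds in (a) and (b) follow.

If $n-2r\to\infty$, then $p$ eventually agrees with a 2-periodic pattern on $2Q$ consecutive integers, and so equals it. Only the first case can then occur, which gives (c). Letting $\gamma\to0$ completes the three lower bounds.

**Sharpness.** The pattern $p(w)=(-1)^{\lfloor w/4\rfloor}$ satisfies $p(w+4)=-p(w)$. Only roots with $\omega^4=-1$ occur in it, so $\sigma(p)=2^{-1/2}$ and $\|p\|\asymp2^{\lambda n}$. It is not 2-periodic on any five consecutive integers. Hence $r\ge(n-3)/2$ and $\log Y=n-o(n)$. $\square$

## 6. The approximate norm

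### Proof of Theorem 4

After multiplying by a 2-periodic pattern and reflecting, we may assume $f=1-2g$, where $g$ is $\{0,1\}$-valued of depth $k$ and $g(k)=1$. Write $g=g_0+g_1$ as before.

**Upper bound.** By (1),
$$\|f\|_\varepsilon\le\|f\|\le1+2\sqrt{2(en/k)^k}\le\big(C\sqrt{n/k}\big)^k.$$

For $\varepsilon>0$, we extend the moment construction used for $k=1$ in [4, 8]. Let $D=\lceil14(k+\ell)\rceil$. Suppose that a real polynomial $A(z)=\sum_{w\le D}a_wz^w$ is bounded by $1$ on $[-\frac12,\frac12]$. Bernstein's classical growth inequality gives
$$|A(z)|\le\big(2|z|+\sqrt{1+4|z|^2}\big)^D\le e^{2D|z|}\qquad(z\in\mathbb C).$$
Cauchy's estimate on $|z|=k/(2D)$ then gives $|a_w|\le e^k(2D/k)^w$. So the functional $A\mapsto\sum_{w\le k}g(w)a_w$ has norm at most
$$V=2(2eD/k)^k\le2^{1+D/2}.$$
The last inequality uses $2ex\le2^{x/2}$ for $x\ge14$.

Extend $g_0$ by zero to all $w>k$. By Hahn–Banach and the Riesz representation theorem, there is a signed measure $\mu$ on $[-\frac12,\frac12]$, of total variation at most $V$, such that
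$$\int\rho^w\,d\mu(\rho)=g_0(w)\qquad(0\le w\le D).$$

By (2), the function $\int\rho^{|x|}\,d\mu(\rho)$ has spectral norm at most $V$. It equals $g_0$ at weights up to $D$. At larger weights, the error is at most $V2^{-D}\le2^{1-D/2}\le\varepsilon/4$. Treating $g_1$ by reflection, we obtain
$$\|f\|_\varepsilon\le1+4V\le\big(C(1+\ell/k)\big)^k.$$

**Lower bound.** Put $u=\min\{\sqrt{n/k},\ell/k\}$, so that $\Lambda\le u+1$. If $u<10$, then $\|f\|_\varepsilon\ge2/3\ge(\Lambda/17)^k$.

Suppose $u\ge10$, and put $\rho=uk/n$. Then
$$\rho\le1/10,\qquad n\rho^2\le k,\qquad n\rho\le\ell.$$
Let $T_w=\binom nw\rho^w$. For $1\le w\le k$ we have $T_{w-1}/T_w\le2/u\le1/5$. For $w\le k$ we have $T_{n-w}\le T_w/10$. Consequently
$$|G(i\rho)|\ge\left(1-\tfrac14-\tfrac18\right)T_k\ge u^k/2.$$

Let $\tilde f$ be an optimal approximant, and put $\tilde g=(1-\tilde f)/2$. Replacing $g$ by $\tilde g$ changes $G(i\rho)$ by at most $\frac\varepsilon2(1+\rho)^n\le\frac12$. Applying (3) to $\tilde g$ gives
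$$(1+\|f\|_\varepsilon)\,e^{k/2}\ge u^k-1.$$
Thus $\|f\|_\varepsilon\ge(u/4)^k\ge(\Lambda/17)^k$.

**The logarithmic form.** We also need $\log(2\|f\|_\varepsilon)\gtrsim r$. This follows from [2] by restriction, but we give a direct proof.

First, $g(k+2)=0$. This is immediate if $k+2<n-k$. Otherwise $n=2k+2$, and $g(k+2)=1$ would make $f$ 2-periodic on $[k,n-k]$, contrary to $r=k+1$.

Average $\tilde f$ over coordinate permutations, which increases neither its norm nor its error. Restrict it to $2r$ variables by setting the others to zero. The resulting symmetric function $h$ satisfies $|h|\le4/3$ and $|h(r+1)-h(r-1)|\ge4/3$. In the notation of Section 4.1, with $m=r$,
$$|\langle H\sin\theta\rangle|=\tfrac12b_1|h(r+1)-h(r-1)|\ge\tfrac13.$$

Choose a smooth periodic $\kappa$ with values in $[0,1]$ that vanishes within distance $\tau$ of $\{0,\pi\}$, equals $1$ beyond distance $2\tau$, and has $|\kappa'|=O(1/\tau)$. Then $U=(1-\kappa)\sin\theta$ and $U'$ are $O(1)$ and supported on a set of measure $O(\tau)$. For a small absolute constant $\tau$, (11) gives $|\langle HU\rangle|\le1/6$. By (10),
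$$\frac16\le|\langle H\kappa\sin\theta\rangle|\le2\sqrt r\,\|f\|_\varepsilon\left(\frac{1+\cos\tau}2\right)^r.$$
Together with $2\|f\|_\varepsilon\ge4/3$, this proves $\log(2\|f\|_\varepsilon)\gtrsim r$.

Combining this with $(c\Lambda)^k\le\|f\|_\varepsilon\le(C\Lambda)^k$ gives
$$\log(2\|f\|_\varepsilon)\asymp k\log(2\Lambda)\asymp r\log\big(2+\min(n,\ell)/r\big).\qquad\square$$

### Proof of Corollary 5

The sampling argument of Bruck and Smolensky [3] gives $\mathrm{mon}_{1/3}(f)=O(n\|f\|_{1/6}^2)$. Indeed, sample signed characters of a $1/6$-approximant with probabilities proportional to the absolute values of their coefficients, and apply Hoeffding's inequality and a union bound over the cube. The resulting bound is $n2^{O(r)}$, by Theorem 4 if $r\ge2$ and by $\|f\|\le5$ if $r=1$.

Conversely, suppose a $1/3$-approximant has $m$ nonzero coefficients. By Cauchy–Schwarz, its norm is at most $\frac43\sqrt m$. Theorem 4 therefore gives $\log m\ge\Omega(r)-O(1)$.

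Also, $f$ is the sign of this approximant. So the space $Z=\{a:f(x\oplus a)=f(x)\text{ for all }x\}$ has dimension at least $n-m$. This space is invariant under coordinate permutations. If it contained a vector other than $0^n$ and $1^n$, adding a suitably transposed copy would give a vector of weight two. Then $Z$ would contain all vectors of weight two, forcing $r=0$.

Hence $\dim Z\le1$ and $m\ge n-1$. The two lower bounds together give $\log m\gtrsim r+\log n$. $\square$
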